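\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\R{\mathbb R}
\newcommand\cM{\mathcal M}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[Profile of the minimum spanning tree]
{The profile and width of the minimum spanning tree of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05; 05C05; 05C80; 60F17}

\begin{document}

\begin{abstract}
The minimum spanning tree of the complete graph on $n$ vertices with random
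edge weights is known to converge, when distances are divided by $n^{1/3}$,
to a random real tree. This does not control the number of vertices in a
single level. We prove that the rescaled height profile converges uniformly
to a continuous random function, the local time of the limiting tree. In
particular, the width has order $n^{2/3}$ and a limit law.

We show also that the distance profile converges together with its
differences, to a continuously differentiable limit, and that the expected
number of vertices at distance $r$ from a given vertex is $O(r^2)$,
uniformly in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Give the edges of the complete graph $K_n$ independent weights with a common
continuous distribution, and let $T_n$ be the spanning tree of least total
weight. We root $T_n$ at a random vertex and ask how many vertices there are
in each level. (Section~\ref{Snot} contains the definitions.)

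For the other classical random spanning tree of $K_n$, the uniform one, the
answer is known. Aldous \cite{Aldous91} conjectured that the rescaled profile
converges to the local time of a Brownian excursion, and Drmota and
Gittenberger \cite{DG} proved it; see also Kersting \cite{Kersting}.
For the width, a problem raised by Odlyzko and Wilf \cite{OW}, see Chassaing
and Marckert \cite{CM}.

The minimum spanning tree has a different geometry. Addario-Berry, Broutin
and Reed \cite{ABR} showed that its diameter has order $n^{1/3}$, and its
scaling limit was found later.

\begin{theorem}[Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM}]
\label{T0}
Equip $T_n$ with the graph distance divided by $n^{1/3}$ and the uniform
probability measure. As $n\to\infty$, this space converges in distribution,
in the Gromov--Hausdorff--Prokhorov topology, to a random compact measured
real tree $(\cM,d_\cM,\mu)$.
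\end{theorem}

Theorem~\ref{T0} describes averages over a number of levels of order
$n^{1/3}$, and it shows that the width is at least of order $n^{2/3}$.
As far as we know, it has remained open whether the profile itself converges,
whether $n^{2/3}$ is the true order of the width, and even whether $\cM$ has
a profile at all. Our first theorem settles these questions. Let $o_\cM$ be
a random point of $\cM$ with distribution $\mu$.

\begin{theorem}\label{T1}
Let $L_n$ be the height profile of $T_n$. As $n\to\infty$, jointly with the
convergence in Theorem~\ref{T0},
\begin{equation}
n^{-2/3}L_n(xn^{1/3})\dto L_\cM(x)
\end{equation}
in $C[0,\infty]$. Here $L_\cM$ is a continuous random function with compact
support such that, for all bounded measurable $f$,
\begin{equation}
\int_0^\infty f(x)L_\cM(x)\dd x=\int_\cM f\bigl(d_\cM(o_\cM,y)\bigr)\,\mu(\mathrm dy).
\end{equation}
A.s., $L_\cM$ is H\"older continuous of every order $\alpha<1/2$.
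\end{theorem}

\begin{corollary}\label{CW}
The width $W_n$ of $T_n$ satisfies
$n^{-2/3}W_n\dto\max_x L_\cM(x)\in(0,\infty)$, with convergence of the first
two moments.
\end{corollary}

Berzunza Ojeda and Janson \cite{BJ} studied, for simply generated trees, the
\emph{distance profile}, which counts all pairs of vertices according to
their distance. They found that its limit is smoother than that of the height
profile. For $T_n$, the gain is large enough to let us take a derivative.

\begin{theorem}\label{T2}
Let $\Lambda_n$ be the distance profile of $T_n$. A.s., the image of
$\mu\otimes\mu$ under $d_\cM$ has a density $\Lambda_\cM$ that is
continuously differentiable on all of $\R$, and $\Lambda_\cM'$ is H\"older
continuous of every order $\alpha<1$. Jointly with Theorem~\ref{T1}, in
$C[0,\infty]$,
\begin{align}
n^{-5/3}\Lambda_n(xn^{1/3})&\dto\Lambda_\cM(x),\label{t2a}\\
n^{-4/3}\bigl(\Lambda_n(xn^{1/3}+1)-\Lambda_n(xn^{1/3})\bigr)
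&\dto\Lambda_\cM'(x).\label{t2b}
\end{align}
\end{theorem}

The same estimates control every level for every $n$.

\begin{theorem}\label{T3}
There is a constant $C$ such that $\E L_n(r)\le Cr^2$ for all integers
$n,r\ge1$.
\end{theorem}

\begin{remark}
Cubic growth of \emph{balls} is known at the two extreme scales.
The tree $\cM$ has Minkowski dimension $3$ \cite{ABGM} and Hausdorff
dimension $3$ (Broutin and Marckert \cite{BM}). In the local limit of $T_n$,
balls have volume $r^{3+o(1)}$ (Addario-Berry \cite{AB}); see Nachmias and
Tang \cite{NT} and Angel and S\'enizergues \cite{AS} for finer results.
Theorem~\ref{T3} concerns single spheres and holds at all intermediate scales
too. It is the counterpart of the bound $O(r)$ of Devroye and Janson
\cite{DJ} for conditioned Galton--Watson trees. The exponent is best
possible, since by Theorem~\ref{T0} the first $O(n^{1/3})$ levels contain on
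average at least $n/2$ vertices.
\end{remark}

Our method comes from \cite{BJ}. There the distance profile is treated as a
property of the unrooted tree, namely the average of the height profiles over
all roots. The second moment of its Fourier transform is an expectation over
a few random points, and depends only on the subtree that they span; decay of
this moment gives smoothness. (Fourier estimates were used earlier for
vertical profiles by Bousquet-M\'elou and Janson \cite{BMJ} and in
\cite{DJ}.)

In \cite{BJ}, the expectation is computed from an explicit law for the
spanned subtree, or from generating functions. Neither is available for
$T_n$. We use instead that $T_n$ is built from the components of a slightly
subcritical random graph. Most of these are uniform trees, and a path enters
and leaves each of them at uniformly random vertices. Every large component
on the path therefore damps the Fourier transform by a constant factor, and
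it remains to show that few paths avoid the large components.

Sections~\ref{Scontract}--\ref{Sfirst} reduce all the Fourier transforms to
one random variable that does not involve a root. This variable is estimated
in Sections~\ref{Scrit}--\ref{SF}, which also contain the proof of
Theorem~\ref{T3}. The limit theorems are proved in Section~\ref{Sconv}, and
Section~\ref{Sfurther} lists some open problems. Apart from Theorem~\ref{T0},
which is used to identify the limits, the proofs need only classical facts.

\section{Some notation}\label{Snot}

The letter $C$ stands for positive absolute constants, not necessarily the
same in different formulas. We write $T=T_n$, and $d$ for the graph distance
in $T$. The vertices $U_0,U_1,\dots$ are uniform on $[n]=\{1,\dots,n\}$, and
independent of each other and of everything else. The root is $U_0$.

\subsection{Profiles}
For $k\in\mathbb Z$, let
\[
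L_n(k):=|\{v:d(U_0,v)=k\}|,\qquad \Lambda_n(k):=|\{(u,v):d(u,v)=k\}|,
\]
and extend both functions to $\R$ by linear interpolation. The width is
$W_n:=\max_kL_n(k)$. Note that $\Lambda_n/n$ is the average of $L_n$ over the
$n$ choices of the root. Define also
\[
P_n(z):=\frac1n\sum_kL_n(k)z^k,\qquad
Q_n(z):=\frac1{n^2}\sum_k\Lambda_n(k)z^k .
\]
The space $C[0,\infty]$ consists of the continuous functions on $[0,\infty)$
with a limit at $\infty$, and has the supremum norm.

\subsection{Random graphs}
The law of $T$ does not depend on the weight distribution, so we take the
weights exponential with mean $n$. Let $G(t)$ be the graph of the edges with
weight at most $t$. Each edge is present in it with probability
$1-e^{-t/n}\le t/n$. Let $\cF_t$ be the $\sigma$-field generated by $G(t)$
and the weights of its edges. We use two standard facts.
\begin{itemize}
\item The lightest edge leaving any nonempty proper subset of $[n]$ belongs
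to $T$.
\item If $B$ is a component of $G(t)$, then the induced subgraph $T[B]$ is
the minimum spanning tree of $B$. In particular, it is connected and
contained in $G(t)$.
\end{itemize}

\begin{lemma}\label{Lsub}
Let $0<\eps\le1/2$ and $V\subseteq[n]$ with $t|V|/n\le1-\eps$. Let $\cC(v)$
be the component of $v\in V$ in the subgraph of $G(t)$ induced by $V$. Then,
for all $m>0$,
\begin{gather}
\E|\cC(v)|\le\eps^{-1},\qquad \E\bigl(|\cC(v)|\wedge m\bigr)\le C\sqrt m,
\label{sub1}\\
\E\bigl[|\cC(v)|^2e^{\eps^2|\cC(v)|/4}\bigr]\le C\eps^{-3},\label{sub2}\\
\E\bigl[|\cC(v)|;\ \cC(v)\text{ is not a tree}\bigr]\le6tn^{-1}\eps^{-4},
\label{sub3}\\
\E\Bigl(\sum_{v\in V}|\cC(v)|\Bigr)^2\le Cn\eps^{-5}+n^2\eps^{-2}.\label{sub4}
\end{gather}
\end{lemma}

\begin{proof}
The indicator of an edge is stochastically at most a Poisson variable with
mean $t/n$. Hence $|\cC(v)|$ is dominated by the size of a Galton--Watson
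tree with Poisson offspring of mean $\lambda=1-\eps$. This size has mean
$1/\eps$, and equals $j$ with probability
\[
e^{-\lambda j}(\lambda j)^{j-1}/j!\le j^{-3/2}e^{-j\eps^2/2}.
\]
This gives \eqref{sub1}, \eqref{sub2} and $\E|\cC(v)|^3\le C\eps^{-5}$.

If $u\in\cC(v)$ and $\cC(v)$ is not a tree, then it contains a cycle, a path
from $v$ to the cycle, and a path from $u$ to the union of these two. (The
paths may have length $0$.) Such a subgraph with $k$ edges has $k$ vertices,
and there are at most $k^3$ possible shapes. Summing over $u$, the left side
of \eqref{sub3} is at most
$\sum_kk^3|V|^{k-1}(t/n)^k\le6tn^{-1}\eps^{-4}$.

For \eqref{sub4}, expand the square as a sum over $u,v$. The pairs with
$v\in\cC(u)$ contribute at most $n\max_u\E|\cC(u)|^3$. For the others,
condition on $\cC(u)$ and apply \eqref{sub1} to $V\setminus\cC(u)$.
\end{proof}

\section{Contract the components}\label{Scontract}

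Let $T/t$ be the tree obtained from $T$ by contracting each component of
$G(t)$ to a point. The following symmetry is well known; see for example
\cite{Aldous90,ABGM} for related uses.

\begin{lemma}\label{Lports}
Fix $t>0$.
\begin{enumerate}
\item[(i)] Given $\cF_t$ and $T/t$, the endpoints of the edges of $T$ that
join different components of $G(t)$ are independent, and each is uniform in
its component.
\item[(ii)] Given $T/t$, the vertex sets of the components, and which of the
components are trees in $G(t)$, the trees $T[B]$ are independent of each
other and of these endpoints. If $B$ is a tree in $G(t)$, then $T[B]$ is a
uniform labelled tree on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the vertex sets. The weighted graphs inside the components are
then independent of each other and of the weights between components, and the
latter are i.i.d. All spanning trees of $B$ are equally likely to be the
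subgraph of $G(t)$ on $B$. Among the edges between two given components,
only the lightest can belong to $T$. The weights of these lightest edges
determine $T/t$. Their positions are uniform, and independent of each other
and of their weights.
\end{proof}

\begin{lemma}\label{Lunif}
Let $D_k$ be the distance between two independent uniform vertices in a
uniform labelled tree with $k$ vertices. If $|z|\le1$ and $z\ne1$, then
\[
|\E z^{D_k}|\le\frac4{\sqrt k\,|1-z|}.
\]
\end{lemma}

\begin{proof}
By Cayley's formula for forests, as in Meir and Moon \cite{MM},
\[
q_j:=\P(D_k=j)=\frac{j+1}k\prod_{i=1}^j\Bigl(1-\frac ik\Bigr)
\le\frac{1+je^{-j^2/2k}}k\le\frac2{\sqrt k},\qquad 0\le j<k.
\]
The ratio $q_{j+1}/q_j$ is decreasing, so $(q_j)$ is unimodal. With
$q_{-1}=0$, we obtain
$|(1-z)\E z^{D_k}|\le\sum_{j\ge0}|q_j-q_{j-1}|=2\max_jq_j$.
\end{proof}

\section{Fourier transforms, first step}\label{Sfirst}

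Fix $0<\eps\le1/25$ and $m>0$, and put $\eta:=1/24$. A \emph{block} is a
component of $G(1-\eps)$. A block is \emph{large} if it is a tree in
$G(1-\eps)$ and has at least $m$ vertices. Let $N(u,v)$ be the number of
large blocks that meet the path from $u$ to $v$ in $T$, and define
\begin{equation}
Z:=\frac1{n^2}\sum_{u,v}\eta^{N(u,v)}.
\end{equation}

\begin{lemma}\label{LZ}
Let $|z|\le1$, $z\ne1$, and suppose that $m\ge(96/|1-z|)^2$. Then
$|\E Q_n(z)|\le\E Z$. If $|z|=1$, then also
\[
\E|P_n(z)|^2\le\eta^{-1}\E Z,\qquad \E|Q_n(z)|^2\le3\eta^{-2}\E Z^2 .
\]
\end{lemma}

\begin{proof}
The three expectations on the left are $\E z^Y$, where $Y$ is, respectively,
\[
d(U_1,U_2),\qquad d(U_0,U_1)-d(U_0,U_2),\qquad d(U_1,U_2)-d(U_3,U_4).
\]
In each case $Y=\sum_{e\in T}c_e$, where the coefficient $c_e$ depends only
on how $e$ splits the sample points.

Contract the blocks, and for each sample point $U_i$ attach a new leaf $i$ to
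the block containing it. Let $\tau$ be the subtree spanned by the new leaves.
Each edge of $\tau$ at a block $B$ specifies a vertex of $B$, either an
endpoint of an edge of $T$ or a sample point. We call these vertices the
\emph{ports} of $B$.

Condition as in Lemma~\ref{Lports}(ii), with $t=1-\eps$, and also on the
blocks that contain the sample points. This determines $\tau$ and all
$N(U_i,U_j)$. Now $Y$ is a constant plus $\sum_{B\in\tau}Y_B$, where $Y_B$ is
the sum of $c_e$ over $T[B]$. The variable $Y_B$ is a function of $T[B]$ and
the ports of $B$, so by Lemma~\ref{Lports} these variables are independent.
Thus the conditional expectation of $z^Y$ is a product of factors, all of
modulus at most $1$. Suppose that $B$ is large, has degree $2$ in $\tau$, and
that the split defined by its two edges has coefficient $\pm1$. Then $Y_B$ is
distributed as $\pm D_{|B|}$, with the minus sign possible only when $|z|=1$.
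By Lemma~\ref{Lunif}, the factor of $B$ has modulus at most $\eta$.

In the first case, this applies to every large block on the path from $1$ to
$2$, which gives the bound $\eta^{N(U_1,U_2)}$. In the second case we lose at
most one block, the one where the path from $0$ joins.

In the third case, the four leaves can be paired as $\{a,b\}$ and $\{c,e\}$
so that the paths $ab$ and $ce$ in $\tau$ have no edge in common. Every edge
of these paths separates one leaf from the other three, and so has
coefficient $\pm1$. Each of the two paths contains just one block of degree
more than $2$, and no other block lies on both. We obtain the bound
$\eta^{N(U_a,U_b)+N(U_c,U_e)-2}$. Sum over the three possible pairings and
take expectations.
\end{proof}

\section{Near the critical time}\label{Scrit}

We first consider the pairs of vertices that are connected already at time
$1+\eps$. Let
\[
X:=\sum\eta^{N(u,v)},
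\]
summing over all $u,v$ in the same component of $G(1+\eps)$.

\begin{lemma}\label{LX}
There is a constant $c_0\in(0,1]$ such that if $m=c_0\eps^{-2}$ and
$n\eps^3\ge144$, then $\E X^2\le Cn^2\eps^{-2}$.
\end{lemma}

\begin{proof}
Delete each large block with probability $1-\eta$, independently. Let $K(v)$
be the component of $v$ in what remains of $G(1+\eps)$, with $K(v)=\emptyset$
if $v$ is deleted. If $u$ and $v$ are connected in $G(1+\eps)$, then the path
between them in $T$ lies in $G(1+\eps)$, and it survives with probability
$\eta^{N(u,v)}$. Hence $X$ is at most the conditional expectation of
$\sum_v|K(v)|$ given the weights. By Jensen's inequality, it suffices to
bound the second moment of this sum. We show that the deletions make the
graph subcritical.

Explore $K(v)$ using a queue that initially contains $v$. At each step,
remove a vertex from the queue. If it is already explored, put $Y=\zeta=0$.
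Otherwise reveal its block and whether the block is deleted, and declare the
vertices of the block explored. If the block is deleted, put $Y=\zeta=0$. If
not, let $Y$ be its size, add to the queue all unexplored vertices adjacent
to it in $G(1+\eps)$, and let $\zeta$ be their number. When the queue is
empty, the values of $Y$ sum to $|K(v)|$.

No edge between two unexplored vertices has ever been examined. So
Lemma~\ref{Lsub} applies to each new block, conditionally on the past, and
\[
\E[Y\mid\text{past}]\le\frac\eta\eps+C\sqrt m+\frac6{n\eps^4}\le\frac1{8\eps},
\]
provided $c_0$ is small enough. Given the past and the block, each edge from
the block to an unexplored vertex is known only to have weight above
$1-\eps$. Thus $\zeta$ is dominated by a Poisson variable with mean
$2\eps Y$.

Let $0<b\le1/20$ and
$\kappa:=b\eps^2+2\eps(e^{b\eps}-1)\le5b\eps^2\le\eps^2/4$.
Using $e^x\le1+x+x^2e^x$ for $x\ge0$, and \eqref{sub2},
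\[
\E\bigl[e^{b\eps^2Y+b\eps\zeta}\mid\text{past}\bigr]
\le\E\bigl[e^{\kappa Y}\mid\text{past}\bigr]
\le1+\tfrac58b\eps+Cb^2\eps\le e^{b\eps},
\]
if $b$ is a small enough absolute constant. Consequently,
\[
\exp\bigl(b\eps^2\cdot(\text{sum of the $Y$ so far})
+b\eps\cdot(\text{length of the queue})\bigr)
\]
is a supermartingale, and $\E e^{b\eps^2|K(v)|}\le e^{b\eps}$. Since
$x^j\le j!\,(e^x-1)$ for $x\ge0$ and $j\ge1$,
\begin{equation}\label{Kmom}
\E|K(v)|\le C\eps^{-1},\qquad \E|K(v)|^3\le C\eps^{-5}.
\end{equation}
The same proof gives \eqref{Kmom} for the model restricted to any subset of
$[n]$.

Finally, condition on the exploration of $K(u)$, and let $v\notin K(u)$.
Either $v$ is in an explored deleted block, and then $K(v)=\emptyset$, or
$K(v)$ is determined by the model on the unexplored vertices, which is
unexamined. Hence
\[
\E\sum_{u,v}|K(u)||K(v)|\le\sum_u\E|K(u)|^3+Cn\eps^{-1}\sum_u\E|K(u)|
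\le Cn\eps^{-5}+Cn^2\eps^{-2},
\]
and the last term dominates because $n\eps^3\ge1$.
\end{proof}

\section{The branches outside the giant}\label{Sbranch}

Write $\cF:=\cF_{1+\eps}$. Let $A$ be the largest component of $G(1+\eps)$;
in case of a tie, take the one with the smallest vertex. Put
\[
g:=|A|,\qquad s_j:=\sum_{B\ne A}|B|^j,
\]
where the sum is over the other components of $G(1+\eps)$.

A \emph{branch} is a component of the forest obtained by removing $A$ from
$T$. Since $T[A]$ is connected, each branch is joined to $A$ by exactly one
edge. (This decomposition of $T$ is used also in \cite{ABR,ABGM}.) Write
$u\sim v$ if $u$ and $v$ lie in the same branch, and let
\[
\Pi:=\frac1{n^2}\,|\{(u,v):u\sim v\}|,\qquad
Z_A:=\frac1{g^2}\sum_{u,v\in A}\eta^{N(u,v)} .
\]
Note that $Z_A$ is $\cF$-measurable, and that $Z_A\le X/g^2$.

\begin{lemma}\label{Lproj}
$\E[Z^2\mid\cF]\le4Z_A^2+4\E[\Pi^2\mid\cF]$.
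\end{lemma}

\begin{proof}
Condition on $\cF$ and $T/(1+\eps)$. This determines the vertex sets of the
branches, and thus $\Pi$. We have to bound the conditional expectation of
$\eta^{N(U_1,U_2)+N(U_3,U_4)}$.

Let $V_i$ be the vertex of $A$ nearest to $U_i$. Suppose that we know, for
each $i$, which branch contains $U_i$, or that $U_i\in A$. By
Lemma~\ref{Lports}(i), the $V_i$ are then uniform on $A$, and independent
except that $V_i=V_j$ when $U_i\sim U_j$. If $U_i\not\sim U_j$, then the path
from $U_i$ to $U_j$ contains the path from $V_i$ to $V_j$, so
$N(U_i,U_j)\ge N(V_i,V_j)$.

The case when no two of the four points are in the same branch therefore
contributes at most $Z_A^2$. The case $U_1\sim U_2$, $U_3\sim U_4$ has
probability $\Pi^2$. The remaining case has probability at most $6\Pi$, and
in it one of the two pairs yields a factor $Z_A$. The total is at most
$Z_A^2+6\Pi Z_A+\Pi^2\le4Z_A^2+4\Pi^2$.
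\end{proof}

To bound the branches, we run Prim's algorithm from the sample points, one
after another. The procedure resembles Wilson's algorithm for uniform
spanning trees.

\begin{lemma}\label{Lprim}
$\E[\Pi^2\mid\cF]\le s_3/g^3+4s_2^2/g^4$.
\end{lemma}

\begin{proof}
Everything in this proof is conditioned on $\cF$, and ``component'' refers to
$G(1+\eps)$. Let $R_0:=\emptyset$. Round $i$, for $i=1,\dots,4$, starts with
$S=\emptyset$ and with $U_i$ as \emph{target}. If the target is in
$A\cup R_{i-1}$, the round ends. Otherwise we add its component to $S$, find
the lightest edge leaving $S$, take the outer endpoint of this edge as the
new target, and repeat. Let $S_i$ be the final set $S$, and put
$R_i:=R_{i-1}\cup S_i$. All the chosen edges belong to $T$.

Let $E_i$ be the event that round $i$ ends in $R_{i-1}$. Suppose that it ends
in $A$ instead, with $S_i\ne\emptyset$. Then $S_i$ is connected in $T$ and
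contains an endpoint of the unique edge joining its branch to $A$. Every
vertex of $R_{i-1}$ is joined to $A$ by a path of $T$ that avoids $S_i$, so
it lies in another branch. If $S_i=\emptyset$, then $U_i\in A$. In both cases
$U_i\not\sim U_{i-1}$. Hence
\begin{equation}\label{PE}
\E\Pi^2=\P(U_1\sim U_2,\ U_3\sim U_4)\le\P(E_2\cap E_4).
\end{equation}

We claim that at each step of round $i$, given the history, there is a number
$q$ such that
\begin{equation}\label{q}
\P(\text{the next target is }y)
\begin{cases}=q,&y\notin S\cup R_{i-1},\\ \le q,&y\in R_{i-1}.\end{cases}
\end{equation}
Here the history includes the chosen edges and their weights. For the first
target, take $q=1/n$. At a later step, the weights of the edges $e$ leaving
$S$ are independent, and equal to $a_e$ plus an exponential variable with
mean $n$. The number $a_e$ is the maximum of $1+\eps$ and the weights chosen
at those earlier steps where $e$ was a candidate. Let $x\in S$. If
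$y\notin S\cup R_{i-1}$, then $xy$ has been a candidate exactly at the steps
since $x$ was added, so $a_{xy}$ does not depend on $y$. If $y\in R_{i-1}$,
then $a_{xy}$ is at least as large. The probability that $e$ is chosen equals
\[
\frac1n\int_{a_e}^\infty
\P(\text{all edges leaving $S$ have weight}>t)\dd t,
\]
which is a nonincreasing function of $a_e$. Summing over $x$ gives \eqref{q}.

Thus, at every step, a given unused component $B\ne A$ is hit with $|B|/g$
times the probability that $A$ is hit. The set $A$ is hit at most once in a
round. Summing over the steps, we see that from any moment on, $B$ is added
during the rest of the round with conditional probability at most $|B|/g$.
Applying this to one component, and to two components in either order,
\begin{equation}\label{Smom}
\E\bigl[|S_i|\mid\text{earlier rounds}\bigr]\le\frac{s_2}g,\qquad
\E|S_1|^2\le\frac{s_3}g+\frac{2s_2^2}{g^2}.
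\end{equation}
In the same way, comparing $R_{i-1}$ with $A$ at each step, for any $f\ge0$,
\begin{equation}\label{swap}
\E\bigl[f(S_i);E_i\mid\text{earlier rounds}\bigr]
\le\frac{|R_{i-1}|}g\,\E\bigl[f(S_i)\mid\text{earlier rounds}\bigr].
\end{equation}
Now use \eqref{Smom} and \eqref{swap} for the rounds $4,3,2,1$ in turn:
\begin{align*}
\P(E_2\cap E_4)&\le\frac1g\E\bigl[|R_3|;E_2\bigr]
\le\frac1g\E\Bigl[|S_1|+|S_2|+\frac{s_2}g;\,E_2\Bigr]\\
&\le\frac1{g^2}\E\Bigl[|S_1|\Bigl(|S_1|+\frac{2s_2}g\Bigr)\Bigr]
\le\frac{s_3}{g^3}+\frac{4s_2^2}{g^4}.
\end{align*}
The lemma follows by \eqref{PE}.
\end{proof}

\section{Fourier transforms, second step}\label{SF}

We can now combine the estimates.

\begin{lemma}\label{Lmain}
If $0<\eps\le1/25$ and $m=c_0\eps^{-2}$, then $\E Z^2\le C(n\eps^3)^{-2}$.
\end{lemma}

\begin{proof}
Since $Z\le1$, we may assume $n\eps^3\ge144$. Let $\mathcal E$ be the event
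$g\ge\frac32\eps n$. By Lemma~\ref{Lgiant} in the appendix,
$\P(\mathcal E^c)\le C(n\eps^3)^{-2}$.

Condition on the vertex set $A$, and assume $\mathcal E$. The graph outside
$A$ is then distributed as $G(1+\eps)$ on $n-g$ vertices, conditioned on the
decreasing event that none of its components is preferred to $A$. The
variables $s_2$ and $s_3$ are increasing functions of this graph. By Harris's
inequality, their moments can only increase if we drop the conditioning.
Moreover, $(1+\eps)(n-g)/n\le1-\eps/2$. Hence \eqref{sub2} and \eqref{sub4},
with $\eps/2$ in place of $\eps$, give
\[
\E[s_3;\mathcal E]\le Cn\eps^{-3},\qquad
\E[s_2^2;\mathcal E]\le Cn^2\eps^{-2}.
\]
By Lemmas~\ref{Lproj}, \ref{Lprim} and \ref{LX},
\[
\E[Z^2;\mathcal E]\le
C\Bigl(\frac{\E X^2}{(\eps n)^4}+\frac{\E[s_3;\mathcal E]}{(\eps n)^3}
+\frac{\E[s_2^2;\mathcal E]}{(\eps n)^4}\Bigr)\le\frac C{n^2\eps^6}.
\qedhere
\]
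\end{proof}

\begin{theorem}\label{TF}
For all $n\ge1$ and $z\ne1$,
\begin{align}
|\E Q_n(z)|&\le Cn^{-1}|1-z|^{-3},&&|z|\le1,\label{f1}\\
\E|P_n(z)|^2&\le Cn^{-1}|1-z|^{-3},&&|z|=1,\label{f2}\\
\E|Q_n(z)|^2&\le Cn^{-2}|1-z|^{-6},&&|z|=1.\label{f3}
\end{align}
\end{theorem}

\begin{proof}
Take $\eps:=\sqrt{c_0}\,|1-z|/96\le1/48$ and
$m:=c_0\eps^{-2}=(96/|1-z|)^2$. Apply Lemmas~\ref{LZ} and \ref{Lmain}, using
$\E Z\le(\E Z^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The coefficient of $z^r$ in $n\E Q_n(z)$ is $\E L_n(r)$. On the circle
$z=\rho e^{\ii\theta}$ with $\rho=r/(r+1)$ and $|\theta|\le\pi$, we have
$\rho^{-r}\le e$ and $r^{-1}+|\theta|\le C|1-z|$. Cauchy's formula and
\eqref{f1} yield
\[
\E L_n(r)\le C\int_{-\pi}^\pi(r^{-1}+|\theta|)^{-3}\dd\theta\le Cr^2.
\qedhere
\]
\end{proof}

\section{Convergence and H\"older continuity}\label{Sconv}

Write $\widehat f(\xi):=\int_\R f(x)e^{\ii\xi x}\dd x$, and let
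$\|\cdot\|_2$ be the $L^2$ norm on the probability space.

\begin{lemma}\label{Linv}
Let $f_n$ be random continuous functions on $\R$ with compact support, and
let $h$ be a random continuous function. Suppose that
$\|\widehat f_n(\xi)-h(\xi)\|_2\to0$ for every $\xi$, and that
$\|\widehat f_n(\xi)\|_2\le C(1+|\xi|)^{-\beta}$ for some $\beta>1$. Then $h$
is a.s.\ integrable, and its inverse Fourier transform $f$ satisfies
\[
\bigl\|\sup_x|f_n(x)-f(x)|\bigr\|_2\to0 .
\]
\end{lemma}

\begin{proof}
The bound holds for $h$ too, so $h$ and all $\widehat f_n$ are a.s.\
integrable. By Fourier inversion and Minkowski's inequality, the norm in the
statement is at most $\int\|\widehat f_n(\xi)-h(\xi)\|_2\dd\xi$. This tends
to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2} and of
Corollary~\ref{CW}]
Convergence in the Gromov--Hausdorff--Prokhorov topology implies convergence
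of the spaces pointed at a point sampled from their measures: embed them in a
common space and couple the points. (See \cite[Section 6]{Miermont} for this
topology.) By Skorohod's theorem, we may thus assume that the convergence in
Theorem~\ref{T0} holds a.s.\ for the spaces pointed at $U_0$ and $o_\cM$.

Let $\nu_1$ be the image of $\mu$ under $d_\cM(o_\cM,\cdot)$, and $\nu_2$ the
image of $\mu\otimes\mu$ under $d_\cM$. Denote their Fourier transforms by
$h_1$ and $h_2$. The corresponding measures for $T_n$ converge weakly to
$\nu_1$ and $\nu_2$. So, with $\theta:=\xi n^{-1/3}$,
\begin{equation}\label{ptw}
P_n(e^{\ii\theta})\to h_1(\xi),\qquad Q_n(e^{\ii\theta})\to h_2(\xi)
\end{equation}
a.s., and also in $L^2$ because all these variables are bounded by $1$.

Define
\begin{gather*}
\ell_n(x):=n^{-2/3}L_n(xn^{1/3}),\qquad
\lambda_n(x):=n^{-5/3}\Lambda_n(xn^{1/3}),\\
\gamma_n(x):=n^{1/3}\bigl(\lambda_n(x+n^{-1/3})-\lambda_n(x)\bigr).
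\end{gather*}
Put $\delta:=|1-e^{\ii\theta}|\le|\theta|$. Linear interpolation multiplies
the Fourier transform by $\delta^2/\theta^2$, so
\[
\widehat\ell_n(\xi)=\frac{\delta^2}{\theta^2}P_n(e^{\ii\theta}),\quad
\widehat\lambda_n(\xi)=\frac{\delta^2}{\theta^2}Q_n(e^{\ii\theta}),\quad
\widehat\gamma_n(\xi)=n^{1/3}(e^{-\ii\theta}-1)\widehat\lambda_n(\xi).
\]
By \eqref{ptw}, these converge in $L^2$ to $h_1(\xi)$, $h_2(\xi)$ and
$-\ii\xi h_2(\xi)$. They are bounded by $1$, $1$ and $|\xi|$. Furthermore,
\eqref{f2} and \eqref{f3} give, for all real $\xi\ne0$,
\[
\E|\widehat\ell_n(\xi)|^2\le\frac{C\delta}{n\theta^4}\le\frac C{|\xi|^3},
\qquad
\E|\widehat\gamma_n(\xi)|^2\le\frac C{n^{4/3}\theta^4}=\frac C{\xi^4}.
\]
Since $\lambda_n$ is the average of $\ell_n$ over the root, Jensen's
inequality shows that the first bound holds for $\widehat\lambda_n$ too.

Lemma~\ref{Linv} therefore applies to all three sequences. The measures
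$\nu_1$ and $\nu_2$ have integrable Fourier transforms, and thus continuous
densities $L_\cM$ and $\Lambda_\cM$, which have compact support. The function
$\xi h_2(\xi)$ is integrable too, so $\Lambda_\cM$ is continuously
differentiable on $\R$. We conclude that
\begin{equation}\label{L2conv}
\sup_x|\ell_n-L_\cM|+\sup_x|\lambda_n-\Lambda_\cM|
+\sup_x|\gamma_n-\Lambda_\cM'|\to0\qquad\text{in }L^2 .
\end{equation}
This proves the convergence in both theorems. It also proves the corollary,
since $n^{-2/3}W_n=\max_x\ell_n(x)$ and $\int L_\cM=1$.

Finally, letting $n\to\infty$ in \eqref{f2} and \eqref{f3} yields
$\|h_1(\xi)\|_2\le C|\xi|^{-3/2}$ and $\|h_2(\xi)\|_2\le C|\xi|^{-3}$. Hence,
a.s.,
\[
\int|\xi|^\alpha|h_1(\xi)|\dd\xi<\infty\quad(0<\alpha<\tfrac12),\qquad
\int|\xi|^{1+\alpha}|h_2(\xi)|\dd\xi<\infty\quad(0<\alpha<1).
\]
The H\"older continuity follows from the inversion formula and
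$|e^{-\ii\xi x}-e^{-\ii\xi y}|\le2|\xi|^\alpha|x-y|^\alpha$.
\end{proof}

\section{Further remarks}\label{Sfurther}

\begin{remark}
Taking expectations in \eqref{L2conv} gives a local limit theorem for the
distance between two random vertices:
\[
\sup_k\bigl|n^{1/3}\P\bigl(d(U_1,U_2)=k\bigr)-\E\Lambda_\cM(kn^{-1/3})\bigr|
\to0 .
\]
\end{remark}

\begin{remark}
Theorems~\ref{T0} and \ref{T3} imply
$\E\,\mu\otimes\mu\{d_\cM<r\}\le Cr^3$. By Frostman's energy criterion, $\cM$
has Hausdorff dimension at least $3$. This is another proof of the lower
bound of Broutin and Marckert \cite{BM}.
\end{remark}

\begin{remark}
For the Brownian continuum random tree, it is shown in \cite{BJ} that the
second moment of the Fourier transform of the distance profile decays as
$\xi^{-4}$, and that the profile is not a.s.\ differentiable at $0$. Here the
decay is at least as fast as $\xi^{-6}$. In both cases the exponent is twice
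the dimension of the tree.
\end{remark}

We do not claim that the H\"older exponent in Theorem~\ref{T1} is optimal,
since it is obtained from second moments only.

\begin{problem}
Is $L_\cM$ H\"older continuous of every order $\alpha<1$? Do all moments of
$n^{-2/3}W_n$ converge? We expect that both answers are yes.
\end{problem}

\begin{problem}
Addario-Berry and Sen \cite{ABS} found the same scaling limit, up to a
constant factor, for the minimum spanning tree of a random $3$-regular graph.
Does its profile converge too?
\end{problem}

\appendix
\section{The giant component}

Stronger forms of the next bound are well known. For completeness we give a
short proof, using the classical exploration argument of Karp \cite{Karp}.

\begin{lemma}\label{Lgiant}
Let $0<\eps\le1/25$ and $n\eps^3\ge1$. With probability at least
$1-C(n\eps^3)^{-2}$, the graph $G(1+\eps)$ has a component with at least
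$\frac32\eps n$ vertices.
\end{lemma}

\begin{proof}
Put $t:=1+\eps$. At step $k$, process a vertex that is seen but not yet
processed; if there is none, first declare a new vertex seen. Processing a
vertex makes all its neighbours in $G(t)$ seen. A component is completed at
step $k$ only if exactly $k$ vertices are then seen.

We may realize the process with i.i.d.\ indicators $I_{k,v}$ of mean
$1-e^{-t/n}$, where for an unseen $v$, the variable $I_{k,v}$ indicates an
edge to the $k$th processed vertex. Let $B_k$ be the number of $v$ such that
$I_{j,v}=1$ for some $j\le k$. At least $B_k$ vertices are seen after step
$k$, and $B_k$ is binomial with parameters $n$ and $1-e^{-kt/n}$. For
$\eps n/10\le k\le17\eps n/10$,
\[
\E B_k-k\ge k\Bigl(\eps-\frac{kt^2}{2n}\Bigr)\ge\frac{\eps^2n}{200}.
\]
The sequence $M_k:=e^{kt/n}(B_k-\E B_k)$ is a martingale, with
$\E M_k^4\le C(\eps n)^2$ in this range. By Doob's inequality, $B_k>k$
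throughout the range, except with probability at most
$C(\eps n)^2/(\eps^2n)^4=C(n\eps^3)^{-2}$. In that case all these steps
belong to one component. Their number is at least
$\frac85\eps n-1\ge\frac32\eps n$, since $\eps n\ge\eps^{-2}\ge625$.
\end{proof}

\end{document}
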